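\documentclass[12pt, a4paper, leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{esint}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\F}{\mathcal{F}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\Phiw}{\Phi_{\rm w}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\epsilon}{\varepsilon}
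\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[H\"older continuity of \texorpdfstring{$\omega$}{omega}-minimizers]
{A short proof of the H\"older continuity of \texorpdfstring{$\omega$}{omega}-minimizers
with generalized Orlicz growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harjulehto, H\"ast\"o and Lee showed that $\omega$-minimizers of functionals with
generalized Orlicz growth are locally H\"older continuous. We give a direct proof, based on
two test functions and one induction over scales. It avoids Ekeland's principle, Harnack's
inequality, Gehring's lemma and the De Giorgi iteration, and it does not need the integrand
to be continuous.
\end{abstract}

\maketitle

\section{Introduction}

Generalized Orlicz spaces provide a common framework for variational problems with
non-standard growth \cite{HarH19}. The best known examples are the variable exponent and
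double phase energies
\[
\phi(x,t)=t^{p(x)}
\qquad\text{and}\qquad
\phi(x,t)=t^p+a(x)t^q,
\]
see \cite{BarCM18, Zhi95}. H\"older continuity of quasiminimizers in the general framework
goes back to Harjulehto, H\"ast\"o and Toivanen \cite{HarHT17}. This paper concerns
$\omega$-minimizers, which minimize the energy in each cube of side length $r$ up to a factor
$1+\omega(r)$. They were introduced by Anzellotti \cite{Anz83}, following
Almgren \cite{Alm76}.

Under standard growth, H\"older continuity of $\omega$-minimizers is due to Dolcini, Esposito
and Fusco \cite{DolEF96} and to Esposito and Mingione \cite{EspM99}. Ok \cite{Ok17} treated
double phase and Orlicz growth, and Harjulehto, H\"ast\"o and Lee \cite{HarHL21} settled the
generalized Orlicz case. Following \cite{DolEF96, Ok17}, they use Ekeland's variational
principle to find a quasiminimizer close to the $\omega$-minimizer. For the quasiminimizer they
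prove a supremum bound by De Giorgi's iteration, a weak Harnack inequality by the
Krylov--Safonov lemma, and then a Morrey estimate. This estimate is transferred back with the
help of Gehring's lemma. The theory of supersolutions and quasiminimizers has since been
extended and streamlined \cite{BenHHK21, HasO23}, but we know of no other proof for
$\omega$-minimizers in this generality.

We give a proof which needs none of these steps. Consider
\[
\F(u,A):=\int_A F(x,u,\nabla u)\,dx,
\]
where $F:\Omega\times\R\times\Rn\to\R$ has the growth
\begin{equation}\label{eq:growth}
\nu\,\phi(x,|z|)\le F(x,t,z)\le N\big(\phi(x,|z|)+\Lambda\big)
\end{equation}
with $0<\nu\le N$ and $\Lambda\ge0$. So that $\F$ makes sense, $F(\cdot,v,\nabla v)$ is assumed
to be measurable for every Sobolev function $v$. The conditions on $\phi$ are recalled in
Section~\ref{sect:phi}.

\begin{thm}\label{thm:main}
Suppose that $\Omega\subset\Rn$ is a domain, that $\phi\in\Phiw(\Omega)$ satisfies
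{\rm(A0)}, {\rm(aInc)} and {\rm(aDec)}$^\infty$, and that \eqref{eq:growth} holds.
An $\omega$-minimizer $u\in W^{1,\phi}_\loc(\Omega)$ of $\F$ belongs to
$C^{0,\alpha}_\loc(\Omega)$ for some $\alpha\in(0,1)$ in each of the following cases:
\begin{enumerate}
\item $\phi$ satisfies {\rm(A1)};
\item $\phi$ satisfies {\rm(A1-$n$)} and $u$ is bounded.
\end{enumerate}
The exponent $\alpha$ depends only on $n$, $\nu$, $N$, the constants in the conditions on
$\phi$ and, in case {\rm(2)}, on $\|u\|_\infty$.
\end{thm}

This is the main theorem of \cite{HarHL21}, without its hypothesis that $F$ be continuous
in $(t,z)$. Apart from basic calculus of Sobolev functions, the proof relies only on the
$W^{1,1}$-Poincar\'e inequality and Morrey's Dirichlet growth theorem.

The obstacle to a direct proof is that every comparison produces an error of $\omega(r)$ times
the energy in the whole cube. This error does not shrink with the level sets, so De Giorgi's
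iteration does not close. We therefore do not try to confine the values of $u$ to an interval.
We only ask that $u$ have \emph{little energy outside the interval}. Moving the endpoints
inwards increases this energy by a controlled amount (Lemma~\ref{lem:barrier}). We can then
find a shorter interval which $u$ leaves only on a set of measure about $m^{-n}$ relative to the
cube. This leaves room to fill a hole $m$ times (Lemma~\ref{lem:hole}). The gain is exponential
in $m$ and the losses are polynomial, so the hypothesis is recovered in a smaller cube with the
shorter interval (Proposition~\ref{prop:step}).

The ingredients are classical. The choice of a thin layer between two levels is
De Giorgi's \cite{DeG57}. Hole filling is due to Widman \cite{Wid71} and was combined with
truncations of minimizers by Giaquinta and Giusti \cite{GiaG82}. Lemma~\ref{lem:hole} is akin to
Toupin's form of Saint-Venant's principle \cite{Tou65} and to Landis's growth lemma in thin
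domains \cite{Lan98}. Other short proofs of De Giorgi's theorem, for solutions and
De Giorgi classes with standard growth, were given by Tilli \cite{Til06}, who also avoids the
iteration, and by Klaus and Liao \cite{KlaL18}. Our contribution is the induction hypothesis,
which tolerates the error and makes a separate proof of boundedness unnecessary.

\section{Generalized \texorpdfstring{$\Phi$}{Phi}-functions}\label{sect:phi}

Cubes are open and have sides parallel to the axes. The cube $Q_r$ has side length $r$, and
cubes $Q_r$, $Q_{r/2}$, \dots\ in the same statement are concentric. We write $f\lesssim g$ for
$f\le cg$. A function $f$ is \emph{$L$-almost increasing} if $f(s)\le Lf(t)$ for $s\le t$,
and \emph{$L$-almost decreasing} if $f(t)\le Lf(s)$ for $s\le t$.

\begin{defn}
The class $\Phiw(\Omega)$ consists of the functions $\phi:\Omega\times[0,\infty)\to[0,\infty]$
which are measurable in $x$, non-decreasing and left-continuous in $t$, and such that
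$\phi(x,0)=\phi(x,0^+)=0$, $\phi(x,t)\to\infty$ as $t\to\infty$, and $\phi(x,t)/t$ is almost
increasing in $t$, uniformly in $x$. We set
$\phi^{-1}(x,\tau):=\inf\{t\ge0:\phi(x,t)\ge\tau\}$.
\end{defn}

In the following conditions $\beta\in(0,1)$, $L\ge1$ and $1<p\le q<\infty$ are constants. Each
condition is required for a.e.\ $x\in\Omega$ or, when $B$ appears, for every ball $B$ and
a.e.\ $x,y\in B\cap\Omega$.
\begin{itemize}
\item[] (A0)\quad $\phi(x,\beta)\le1\le\phi(x,1/\beta)$.
\item[] (A1)\quad $\beta\phi^{-1}(x,\tau)\le\phi^{-1}(y,\tau)$ for $1\le\tau\le|B|^{-1}$.
\item[] (A1-$n$)\quad $\phi(x,\beta t)\le\phi(y,t)$ for $1\le t\le|B|^{-1/n}$.
\item[] (aInc)\quad $t\mapsto\phi(x,t)/t^p$ is $L$-almost increasing on $(0,\infty)$.
\item[] (aDec)$^\infty$\quad $t\mapsto(\phi(x,t)+1)/t^q$ is $L$-almost decreasing on $(0,\infty)$.
\end{itemize}

The next assumption is in force from now on. The number $M$ will be a bound for $|u|$.

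\begin{assumption}\label{ass}
The function $\phi\in\Phiw(\Omega)$ satisfies (A0), (aInc) and (aDec)$^\infty$. Moreover, either
(A1) holds and $M:=\infty$, or (A1-$n$) holds and $M\in[1,\infty)$.
\end{assumption}

Unless otherwise stated, constants depend only on $n,p,q,L,\beta,\nu,N$, and on $M$ when it
is finite. We work with
\[
\psi:=\phi+1,\qquad
\psi_P^-(t):=\essinf_{x\in P}\psi(x,t),\qquad
\psi_P^+(t):=\esssup_{x\in P}\psi(x,t).
\]
By (aDec)$^\infty$, for a.e.\ $x$,
\begin{equation}\label{eq:doubling}
\psi(x,\lambda t)\le L\lambda^q\psi(x,t)\qquad\text{when }\lambda\ge1,\ t\ge0,
\end{equation}
and $\psi_P^\pm$ inherit this inequality. In particular
$\psi(x,s+t)\lesssim\psi(x,s)+\psi(x,t)$, and by (A0), $\psi$ is bounded when $t$ is bounded.
If $s\ge1/\beta$, then (A0) and (aInc) give $\psi(x,s)\le2\phi(x,s)$ and
\begin{equation}\label{eq:lower}
\psi(x,s)\ge\frac{(\beta s)^p}{L},
\qquad
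\Big(\frac ts\Big)^p\le1+2L\,\frac{\psi(x,t)}{\psi(x,s)}\quad\text{for all }t\ge0.
\end{equation}

\begin{lem}[Jensen-type inequalities]\label{lem:jensen}
Let $P\subset\Omega$ be a cube and let $f\in L^1(P)$ be non-negative. Then
\begin{enumerate}
\item[(a)] $\displaystyle\fint_P\Big(\frac fs\Big)^p dx
\le1+\frac{2L}{\psi_P^-(s)}\fint_P\psi(x,f)\,dx$ for every $s\ge1/\beta$;
\item[(b)] $\displaystyle\psi_P^-\Big(\fint_Pf\,dx\Big)\lesssim\fint_P\psi(x,f)\,dx$;
\item[(c)] $\psi\big(x,\sum_{j\ge0}2^{-j}t_j\big)\lesssim\sum_{j\ge0}2^{-j}\psi(x,t_j)$ for
a.e.\ $x$ and all $t_j\ge0$ such that the first series converges.
\end{enumerate}
\end{lem}

\begin{proof}
Averaging \eqref{eq:lower} gives (a). For (b), let $s:=\frac12\fint_Pf\,dx$. If $s<1/\beta$, the
claim holds because $\psi\ge1$. Otherwise the left-hand side of (a) is at least $2$ by
H\"older's inequality. Hence $\psi_P^-(s)\le2L\fint_P\psi(x,f)\,dx$, and \eqref{eq:doubling}
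applies. The proof of (c) is the same, with $x$ fixed and the average taken over $j$ with
weights $2^{-j-1}$.
\end{proof}

Conditions (A1) and (A1-$n$) enter only through the next lemma. After it, the two cases of the
theorem are treated together.

\begin{lem}\label{lem:freeze}
There is a constant $c_1\ge1$ such that, for every cube $P\subset\Omega$ of side length $\rho$
and every $t\ge0$ with $t\le2M/\rho$,
\[
\psi_P^+(t)\le c_1\psi_P^-(t)
\qquad\text{or}\qquad
c_1|P|\,\psi_P^-(t)\ge1.
\]
\end{lem}

\begin{proof}
We may take $t>0$. Let $B$ be the ball circumscribed about $P$, so that $|B|=c_n|P|$ with
$c_n\ge1$. It suffices to show that
\[
\min\{\psi(x,t),|P|^{-1}\}\lesssim\psi(y,t)\qquad\text{for a.e.\ }x,y\in P.
\]
Assume (A1) and put $\tau:=\min\{\phi(x,t),|B|^{-1}\}$. If $\tau\ge1$, then
$\beta\phi^{-1}(y,\tau)\le\phi^{-1}(x,\tau)\le t$, and so $\tau\le\phi(y,2t/\beta)$. Thus
$\tau+1\lesssim\psi(y,t)$ for all values of $\tau$, which gives the claim.

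Assume (A1-$n$) and put $K:=2Mc_n^{1/n}$, so that $t/K\le|B|^{-1/n}$. If $t\ge K$, then
$\psi(x,t)\lesssim\psi(x,\beta t/K)\le\psi(y,t)$. If $t<K$, then
$\psi(x,t)\lesssim1\le\psi(y,t)$.
\end{proof}

\section{Generalized Orlicz spaces}\label{sect:spaces}

By \eqref{eq:doubling} and \eqref{eq:lower}, a function $u\in W^{1,\phi}_\loc(\Omega)$ satisfies
\[
u\in W^{1,1}_\loc(\Omega)\qquad\text{and}\qquad\psi(\cdot,|\nabla u|)\in L^1_\loc(\Omega).
\]
We need nothing else about this space. For a cube $P$ of side length $\rho$ and
$w\in W^{1,1}(P)$, the classical Poincar\'e inequality states that
\begin{equation}\label{eq:poincare}
\int_P|w-k|\,dx\lesssim\rho\int_P|\nabla w|\,dx
\end{equation}
when $k$ is the average of $w$ over $P$. It follows that \eqref{eq:poincare} also holds with
$k=0$ if $w$ vanishes on at least half of $P$.

We need a modular version. Stronger inequalities are known
\cite{HarH19, HarHL21, HasO23}, but this one follows at once from the usual telescoping
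argument (cf.\ \cite{HajK00}).

\begin{lem}[Poincar\'e inequality]\label{lem:poincare}
There is a constant $\delta\in(0,1]$ with the following property. Let $P\subset\Omega$ be a cube
of side length $\rho$, and let $w\in W^{1,1}(P)$ vanish on at least half of $P$. If
$0\le w\le2M$ and $\int_P\psi(x,|\nabla w|)\,dx\le\delta$, then
\[
\int_P\psi\Big(x,\frac w\rho\Big)\,dx\lesssim\int_P\psi(x,|\nabla w|)\,dx.
\]
\end{lem}

\begin{proof}
For a.e.\ $x\in P$, let $P_j=P_j(x)$ be the dyadic subcube of $P$ with side length
$\rho_j:=2^{-j}\rho$ which contains $x$. Set $w_0:=0$ and, for $j\ge1$,
$w_j(x):=\fint_{P_j}w\,dy$. The function $d_j:=|w_{j+1}-w_j|/\rho_j$ is constant on each cube of
generation $j+1$. By the bound on $w$ and \eqref{eq:poincare},
\[
d_j(x)\le\frac{2M}{\rho_j}
\qquad\text{and}\qquad
d_j(x)\lesssim\fint_{P_j}|\nabla w|\,dy
\qquad\text{for all }j\ge0.
\]
Lemma~\ref{lem:jensen}(b) now yields
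\[
\psi_{P_j}^-(d_j(x))\le c\fint_{P_j}\psi(y,|\nabla w|)\,dy\le\frac{c\,\delta}{|P_j|}.
\]
Fix $\delta<1/(cc_1)$. Then the second alternative of Lemma~\ref{lem:freeze} is excluded, so
$\psi(x,d_j(x))\lesssim\fint_{P_j}\psi(y,|\nabla w|)\,dy$ for a.e.\ $x$. Integrating, we get
\[
\int_P\psi(x,d_j)\,dx\lesssim\int_P\psi(x,|\nabla w|)\,dx.
\]
Since $w_j\to w$ a.e., we have $w/\rho\le\sum_j2^{-j}d_j$. The series converges a.e.\ because
the $d_j$ are bounded in $L^1(P)$. The claim follows from Lemma~\ref{lem:jensen}(c).
\end{proof}

\section{Estimating the energy outside an interval}\label{sect:energy}

\begin{defn}
Let $\omega:[0,\infty)\to[0,\infty)$ be non-decreasing with $\omega(r)\to0$ as $r\to0$. We call
$u\in W^{1,\phi}_\loc(\Omega)$ an \emph{$\omega$-minimizer} of $\F$ if
\[
\F(u,Q_r)\le(1+\omega(r))\,\F(v,Q_r)
\]
whenever $Q_r\Subset\Omega$ and $v\in u+W^{1,1}_0(Q_r)$.
\end{defn}

In \cite{HarHL21}, $\omega$ is also concave, which we do not need. The condition at the origin
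is written there as $\omega(0)=0$ and is used in the sense of the limit above.

For the rest of the paper, $u$ is an $\omega$-minimizer with $|u|\le M$. For a measurable set
$A\Subset\Omega$ and a compact interval $I$ we write
\[
E(A):=\int_A\psi(x,|\nabla u|)\,dx,
\qquad
E(A,I):=\int_A\psi\big(x,|\nabla\dist(u,I)|\big)\,dx.
\]
Since $|\nabla\dist(u,I)|=|\nabla u|\chi_{\{u\notin I\}}$ a.e., the quantity $E(A,I)$ decreases
as $I$ grows, and it equals $E(A)$ when $I$ is a point. Since $\psi(x,0)=1$,
\begin{equation}\label{eq:trivial}
E(A,I)\le E(A\cap\{u\notin I\})+|A|.
\end{equation}
We call a cube $Q_r\Subset\Omega$ \emph{small} if $\omega(r)\le1$ and $E(Q_r)\le\delta$, with
$\delta$ from Lemma~\ref{lem:poincare}. The error terms are collected in
\[
R(Q_r):=\omega(r)E(Q_r)+(\Lambda+1)|Q_r|.
\]

Suppose that $Q_r$ is small and that $v\in u+W_0^{1,1}(Q_r)$ equals $u$ outside a measurable
set $A\subset Q_r$. Then $\nabla v=\nabla u$ a.e.\ outside $A$, so
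$\F(v,Q_r\setminus A)=\F(u,Q_r\setminus A)<\infty$. Subtracting this from both sides of the
minimizing inequality gives $\F(u,A)\le2\F(v,A)+\omega(r)\F(u,Q_r)$. By \eqref{eq:growth},
\begin{equation}\label{eq:compare}
E(A)\lesssim\int_A\psi(x,|\nabla v|)\,dx+R(Q_r).
\end{equation}
We use \eqref{eq:compare} with two test functions. The first bends the endpoints of the interval
inwards and carries along the part of $u$ which lies beyond them.

\begin{lem}\label{lem:barrier}
Let $Q_r$ be small and let $I'=[a',b']\subset I=[a,b]$, where $a'-a\le tr$ and $b-b'\le tr$. Then
\[
E(Q_{r/2},I')\lesssim E(Q_r,I)+|Q_r|\,\psi_{Q_r}^-(t)+R(Q_r).
\]
\end{lem}

\begin{proof}
Truncating the four endpoints to $[-M,M]$ changes neither $E(\cdot,I)$ nor $E(\cdot,I')$ and
does not increase the distances between them. So we may assume that $t\le2M/r$, and
Lemma~\ref{lem:freeze} applies. In its second alternative the claim is clear, because
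$E(Q_{r/2},I')\le E(Q_r)\le1$. Assume then that $\psi^+_{Q_r}(t)\le c_1\psi^-_{Q_r}(t)$.

Take $\eta\in C_0^\infty(Q_r)$ with $0\le\eta\le1$, $\eta=1$ in $Q_{r/2}$ and
$|\nabla\eta|\lesssim1/r$. Set $a_\eta:=a+\eta(a'-a)$, $b_\eta:=b-\eta(b-b')$ and
\[
v:=\min\{\max\{u,a_\eta\},b_\eta\}+(u-b)_+-(a-u)_+.
\]
Then $v=u$ where $\eta=0$, so $v\in u+W^{1,1}_0(Q_r)$. Also $v=u$ outside
$A:=Q_r\cap\{u\notin[a_\eta,b_\eta]\}$. In $A$ we have $v=b_\eta+(u-b)_+$ or
$v=a_\eta-(a-u)_+$, and hence $|\nabla v|\le|\nabla\dist(u,I)|+ct$ a.e.\ in $A$. Thus
\eqref{eq:compare} gives
\[
E(A)\lesssim E(Q_r,I)+|Q_r|\,\psi^+_{Q_r}(t)+R(Q_r).
\]
Since $A\supset Q_{r/2}\cap\{u\notin I'\}$, the claim follows from \eqref{eq:trivial}.
\end{proof}

The second test function cuts off the part of $u$ outside the interval.

\begin{lem}[Repeated hole filling]\label{lem:hole}
There is a constant $\theta\in(0,1)$ with the following property. If $Q_r$ is small, $m\ge1$ is an
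integer and
\begin{equation}\label{eq:thin}
|Q_{r/2}\cap\{u\notin I\}|\le\tfrac12(8m)^{-n}|Q_r|,
\end{equation}
then
\[
E(Q_{r/4},I)\le\theta^mE(Q_{r/2},I)+cR(Q_r),
\]
where $c$ does not depend on $m$.
\end{lem}

\begin{proof}
Divide $Q_{r/2}$ into a grid of cubes of side length $\rho:=r/(8m)$, and let
$Q^i:=Q_{2(m+i)\rho}$ for $0\le i\le m$. Then $Q^0=Q_{r/4}$, $Q^m=Q_{r/2}$, and each shell
$S_i:=Q^{i+1}\setminus Q^i$ is a union of grid cubes, up to a null set. By \eqref{eq:thin},
$w:=\dist(u,I)$ vanishes on at least half of every grid cube. In particular $I$ meets $[-M,M]$,
so $w\le2M$. Applying Lemma~\ref{lem:poincare} in each grid cube, we obtain
\[
\int_{S_i}\psi\Big(x,\frac w\rho\Big)\,dx\lesssim E(S_i,I).
\]

Let $0\le\eta\le1$ be Lipschitz with $\eta=1$ in $Q^i$, $\eta=0$ outside $Q^{i+1}$ and
$|\nabla\eta|\le1/\rho$. With $I=[a,b]$, put
\[
v:=u-\eta\,\big((u-b)_+-(a-u)_+\big),
\qquad A:=Q^{i+1}\cap\{u\notin I\}.
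\]
Then $v=u$ outside $A$. Moreover, $\nabla v=0$ a.e.\ in $A\cap Q^i$ and
$|\nabla v|\le|\nabla w|+w/\rho$ a.e.\ in $A\cap S_i$. By \eqref{eq:trivial} and
\eqref{eq:compare},
\[
E(Q^i,I)\le c_2\big(E(S_i,I)+R(Q_r)\big).
\]
Adding $c_2E(Q^i,I)$ to both sides gives
$E(Q^i,I)\le\theta\big(E(Q^{i+1},I)+R(Q_r)\big)$ with $\theta:=c_2/(1+c_2)$. We combine these
inequalities for $i=0,\dots,m-1$ and use $\sum_{k\ge1}\theta^k=c_2$.
\end{proof}

\section{Continuity of \texorpdfstring{$\omega$}{omega}-minimizers}\label{sect:omega}

The induction hypothesis involves three parameters $h,\kappa,\epsilon\in(0,\frac18]$. Given
$\epsilon$, we use \eqref{eq:lower} to fix $s_0\ge1/\beta$, depending also on $\Lambda$, such that
$\psi_\Omega^-(s_0)\ge(\Lambda+1)/\epsilon$.

\begin{defn}\label{def:capture}
A compact interval $I$ of length $\ell$ \emph{captures $u$ in $Q_r$} if the number
$s:=\kappa h\ell/r$ is at least $s_0$ and
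\[
|Q_r\cap\{u\notin I\}|\le\tfrac12|Q_r|,
\qquad
E(Q_r,I)+\epsilon E(Q_r)\le|Q_r|\,\psi^-_{Q_r}(s).
\]
\end{defn}

\begin{prop}\label{prop:step}
There are constants $h,\kappa,\epsilon\in(0,\frac18]$ such that the following holds in every small
cube $Q_r$ with $\omega(r)\le\epsilon^2$. If an interval of length $\ell$ captures $u$ in $Q_r$,
then an interval of length $(1-h)\ell$ captures $u$ in $Q_{r/4}$.
\end{prop}

\begin{proof}
Let $J:=\lceil\kappa^{-p'}\rceil$, where $p':=\frac p{p-1}$, and $h:=2^{-J-2}$. We choose $\kappa$
and $\epsilon$ at the end. The constants in the estimates below do not depend on them.

Let $I=[a,b]$ capture $u$ in $Q_r$, and write $\Psi(t):=|Q_r|\,\psi^-_{Q_r}(t)$. The hypotheses
and the choice of $s_0$ give $R(Q_r)\le2\epsilon\Psi(s)$. So by Lemma~\ref{lem:barrier}, the
intervals $I_t:=[a+tr,b-tr]$ satisfy
\begin{equation}\label{eq:levels}
E(Q_{r/2},I_t)\lesssim\Psi(t)\qquad\text{for }s\le t\le\frac\ell{2r}.
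\end{equation}
Replacing $u$, $I$ and $F(x,t,z)$ by $-u$, $-I$ and $F(x,-t,-z)$ if necessary, we may assume that
$u\le\frac{a+b}2$ on at least half of $Q_{r/2}$. We show that the claim holds with
\[
I':=[a-h\ell,\ b-2h\ell].
\]

We first estimate the set where $u$ lies below $I'$. The function $w:=\dist(u,I)$ vanishes on at
least half of $Q_r$. Since $E(Q_r,I)\le\Psi(s)$, Lemma~\ref{lem:jensen}(a) gives
$\fint_{Q_r}|\nabla w|\,dx\lesssim s$. By \eqref{eq:poincare},
\[
|Q_r\cap\{u<a-h\ell\}|\le\frac1{h\ell}\int_{Q_r}w\,dx
\lesssim\frac{rs}{h\ell}\,|Q_r|=\kappa|Q_r|.
\]

Next we estimate the set where $u$ lies above $I'$. The $J$ layers
\[
D:=Q_{r/2}\cap\{b-2tr<u<b-tr\},\qquad t=\frac{2^ih\ell}r,\quad i=1,\dots,J,
\]
are disjoint, so we can fix one with $|D|\le|Q_r|/J$. Note that $2h\ell\le tr\le\ell/4$ and
$t\ge s$. Since $u\notin I_{2t}$ in $D$, it follows from \eqref{eq:levels} that
\[
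\int_{Q_r}\psi(x,\chi_D|\nabla u|)\,dx\le E(Q_{r/2},I_{2t})+|Q_r|\lesssim\Psi(t).
\]
Hence $\int_D(|\nabla u|/t)^p\,dx\lesssim|Q_r|$ by Lemma~\ref{lem:jensen}(a). The function
\[
g:=\min\Big\{1,\frac{(u-b+2tr)_+}{tr}\Big\}
\]
vanishes where $u\le\frac{a+b}2$ and equals $1$ where $u>b-2h\ell$. By \eqref{eq:poincare} in
$Q_{r/2}$ and H\"older's inequality,
\[
|Q_{r/2}\cap\{u>b-2h\ell\}|\le\int_{Q_{r/2}}g\,dx
\lesssim\int_D\frac{|\nabla u|}t\,dx
\lesssim|D|^{\frac1{p'}}|Q_r|^{\frac1p}\le\kappa|Q_r|.
\]

Together, the two estimates give $|Q_{r/2}\cap\{u\notin I'\}|\le c_3\kappa|Q_r|$ with a constant
$c_3\ge1$. For an integer $m\ge1$, we set
\[
\kappa:=\frac1{2c_3(8m)^n}.
\]
Then $I'$ satisfies \eqref{eq:thin}, and in particular
$|Q_{r/4}\cap\{u\notin I'\}|\le\frac12|Q_{r/4}|$.

It remains to estimate the energy. We use \eqref{eq:levels} and \eqref{eq:doubling} twice. For
$t=2h\ell/r=2s/\kappa$ we have $I_t\subset I'$, and for $t=\ell/(2r)=s/(2\kappa h)$ the interval
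$I_t$ is a point. Therefore
\[
E(Q_{r/2},I')\lesssim\kappa^{-q}\Psi(s)
\qquad\text{and}\qquad
E(Q_{r/2})\lesssim(\kappa h)^{-q}\Psi(s).
\]
With Lemma~\ref{lem:hole} and $R(Q_r)\le2\epsilon\Psi(s)$, this yields
\[
E(Q_{r/4},I')+\epsilon E(Q_{r/4})
\le c_4\big(\theta^m\kappa^{-q}+\epsilon(\kappa h)^{-q}\big)\Psi(s).
\]
As $\kappa^{-q}$ grows only polynomially in $m$, we can fix $m$ with
$c_4\theta^m\kappa^{-q}\le\frac124^{-n}$. This determines $\kappa$, $J$ and $h$. We then fix
$\epsilon\le\frac18$ with $c_4\epsilon(\kappa h)^{-q}\le\frac124^{-n}$. The number associated with
$I'$ and $Q_{r/4}$ in Definition~\ref{def:capture} is $s':=4(1-h)s\ge s\ge s_0$, and
\[
E(Q_{r/4},I')+\epsilon E(Q_{r/4})\le4^{-n}\Psi(s)\le|Q_{r/4}|\,\psi^-_{Q_{r/4}}(s').
\]
Thus $I'$ captures $u$ in $Q_{r/4}$.
\end{proof}

We conclude by Morrey's Dirichlet growth theorem \cite[Theorem~7.19]{GilT83}. It states that if
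$u\in W^{1,1}(U)$, $\alpha\in(0,1]$ and $\int_{B_\sigma}|\nabla u|\,dx\le C\sigma^{n-1+\alpha}$
for every ball $B_\sigma\subset U$ of radius $\sigma$, then $u$ has a representative in
$C^{0,\alpha}_\loc(U)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assumption~\ref{ass} holds with $M:=\infty$ in case (1) and $M:=\max\{1,\|u\|_\infty\}$ in
case (2). Let $h,\kappa,\epsilon$ be from Proposition~\ref{prop:step} and define
$\alpha\in(0,1)$ by $4^{-\alpha}=1-h$. Given $x_0\in\Omega$, choose $r>0$ such that
$Q_{2r}(x_0)$ is small and $\omega(2r)\le\epsilon^2$. Subcubes of $Q_{2r}(x_0)$ are then small as
well.

Let $\ell$ be so large that $s:=\kappa h\ell/r\ge s_0$,
\[
\big|Q_{2r}(x_0)\cap\{|u|>\tfrac\ell2\}\big|\le\tfrac12r^n
\qquad\text{and}\qquad
r^n\psi^-_\Omega(s)\ge2.
\]
Then $[-\frac\ell2,\frac\ell2]$ captures $u$ in $Q_r(x)$ for every $x\in U:=Q_r(x_0)$. Put
$r_j:=4^{-j}r$. By Proposition~\ref{prop:step} and induction, an interval of length
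$4^{-j\alpha}\ell$ captures $u$ in $Q_{r_j}(x)$ for every $j\ge0$. In particular,
\[
\epsilon\fint_{Q_{r_j}(x)}\psi(y,|\nabla u|)\,dy\le\psi^-_{Q_{r_j}(x)}\big(4^{j(1-\alpha)}s\big),
\]
and Lemma~\ref{lem:jensen}(a) implies that
\[
\fint_{Q_{r_j}(x)}|\nabla u|\,dy\le\Big(1+\frac{2L}\epsilon\Big)^{\frac1p}
\Big(\frac{r_j}r\Big)^{\alpha-1}s.
\]
Every ball $B_\sigma(x)\subset U$ lies in a cube $Q_{r_j}(x)$ with $r_j\le8\sigma$. Morrey's
theorem now shows that $u\in C^{0,\alpha}_\loc(U)$.
\end{proof}

\begin{remark}
The decay of $\omega$ was used only to ensure that $\omega(r)\le\epsilon^2$ in small cubes. Hence
the conclusion also holds if $\F(u,Q_r)\le(1+\epsilon^2)\F(v,Q_r)$ for all $Q_r\Subset\Omega$ and
$v\in u+W^{1,1}_0(Q_r)$. Some restriction on the factor is needed, since quasiminimizers on cubes
or balls can be unbounded (cf.\ \cite[Example~6.5]{Giu03}).
\end{remark}

\end{document}
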